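\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\items}{\mathcal{M}}
\newcommand{\agents}{\mathcal{N}}

\title{A short proof for MMS allocations with few items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\mu(n)$ be the largest number of indivisible items up to which $n$ agents can always be given their maximin shares (MMS). Feige proved that $\mu(n) = n + \Theta(\log n)$ for monotone valuations, over goods and over chores, and that $\mu(n) = \log n + O(1)$ for arbitrary valuations. We give a short proof of this theorem, in which one exchange argument handles both goods and chores. The proof also determines the constant in the $\Theta$ notation: in both monotone cases, $\mu(n) = n + \log n + O(\log\log n)$. This answers a question of Feige.
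\end{abstract}

\section{Introduction}

A set $\items$ of $m \ge 1$ indivisible items is to be divided among a set $\agents = \{1, \ldots, n\}$ of $n \ge 2$ agents. Agent $i$ assigns a real value $v_i(B)$ to every bundle $B \subseteq \items$, with $v_i(\emptyset) = 0$. An {\em allocation} gives the agents disjoint bundles $A_1, \ldots, A_n$, possibly empty, whose union is $\items$. The {\em maximin share}~\cite{Budish} of agent $i$ is
$$MMS(\items, v_i, n) = \max_{(P_1, \ldots, P_n)} \min_j v_i(P_j),$$
where the maximum is over partitions of $\items$ into $n$ possibly empty parts. A partition that attains the maximum is an {\em MMS partition} of agent $i$. Bundles that are worth at least her maximin share are {\em acceptable} for her, and an {\em MMS allocation} gives every agent an acceptable bundle.

Such an allocation can fail to exist, but only if there are enough items. Following Feige~\cite{Feige}, let $\mu(n)$ be the largest $m$ such that all instances with $n$ agents and at most $m$ items admit an MMS allocation. Its value depends on the class of valuations, and three classes are considered.

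\begin{itemize}
\item {\em Monotone valuations over goods.} Here $v_i(S) \le v_i(T)$ whenever $S \subseteq T$, so supersets of acceptable bundles are acceptable.
\item {\em Monotone valuations over chores.} Here $v_i(S) \ge v_i(T)$ whenever $S \subseteq T$, so subsets of acceptable bundles are acceptable.
\item {\em Arbitrary valuations.} No monotonicity is assumed.
\end{itemize}

The main theorem of~\cite{Feige} states that $\mu(n) = n + \Theta(\log n)$ for the first two classes, and that $\mu(n) = \log n + O(1)$ for the third. We prove it in the following sharper form. (Logarithms are binary throughout.)

\begin{theorem}
\label{thm:main}
Let $n \ge 2$.
\begin{enumerate}
\item For monotone valuations over goods,
$$n + \log n - 3\log\log n - 4 \;\le\; \mu(n) \;\le\; n + \log n + \tfrac{1}{2}\log\log n + O(1).$$
\item The same two bounds hold for monotone valuations over chores.
\item For arbitrary valuations, $\lfloor \log n \rfloor \le \mu(n) \le \lceil \log n \rceil + 1$.
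\end{enumerate}
\end{theorem}

In particular $\mu(n) = n + \log n + o(\log n)$ for goods, which was left as an open question in~\cite{Feige}.

The new ingredient is Lemma~\ref{lem:exchange}. We write the MMS partitions as the rows of a table, and let two rows exchange collections of parts that cover the same items. By the pigeonhole principle, a useful exchange is available until there is a row whose non-singleton parts all come from different agents. That row becomes the allocation. For chores this is immediate, and for goods it takes one application of Hall's theorem.

\subsection{Related work}

The closest work is~\cite{Feige}, and Table~\ref{tab:compare} compares the bounds. Most of the effort there goes into the two lower bounds for monotone valuations. For goods, the instance is reduced to one with $O(m-n)$ items and then to an extremal problem on hypergraphs, which is analyzed by generating functions and numerical optimization. For chores, a different, iterative reduction is followed by an entropy estimate. Lemma~\ref{lem:exchange} works directly with all the items, and so these reductions and estimates are not needed.

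\begin{table}[hbt!]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||c|c|c|}
\hline
 & lower bound in \cite{Feige} & upper bound in \cite{Feige} & Theorem~\ref{thm:main} \\
\hline\hline
goods & $0.93 - o(1)$ & $1 + o(1)$ & $1 \pm o(1)$ \\
\hline
chores & $0.52 - o(1)$ & $1 + o(1)$ & $1 \pm o(1)$ \\
\hline
\end{tabular}
\caption{Bounds on $(\mu(n) - n)/\log n$ for monotone valuations.}
\label{tab:compare}
\end{table}

We keep two ideas from~\cite{Feige}. Our negative examples are variants of the ones given there, in which every agent wants to cut a common set of items in two in her own way. Also, the last step for goods, which singles out the items that few agents have as singletons and matches the others by Hall's theorem, is adapted from that paper.

For additive valuations, MMS allocations need not exist when $n \ge 3$~\cite{KPW}. Hummel~\cite{Hummel} proved that in this case $\mu(n) \ge n + \Omega(\log n/\log\log n)$, and Ezra and Garbuz~\cite{EG} proved that $\mu(n) \le n + O(\log n)$. Their example, like the one in Section~\ref{sec:negative}, has $n$ special items that must go to $n$ different agents.

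Choosing disjoint parts from the partitions of different agents is a {\em rainbow matching} problem. For uniform hypergraphs, such problems are studied in~\cite{MST, PSZ}. In particular, a weighting argument of Pohoata, Sauermann and Zakharov~\cite[Section~2]{PSZ} shows that if there are at least as many matchings as distinct hyperedges, then one of the matchings can be recolored to be rainbow. Theorem~\ref{thm:arbitraryYes} is an application of this principle, for which we give a greedy proof.

The tools in the proof of Lemma~\ref{lem:exchange} also have precedents. Counting the cuts that are consistent with a partition is the basis of the Cut\&Count technique~\cite{CutCount}, and our exchange step resembles a Kempe change in graph coloring. Parts of different agents' partitions are also combined and exchanged in the recent preprint~\cite{Epistemic}, to obtain approximate share guarantees.

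\subsection{Notation and preliminaries}

A set of items is a {\em singleton} if it has one item, and is {\em big} if it has two or more. If $P$ is a partition of $n + c$ items into $n$ non-empty parts, then
\begin{equation}
\label{eq:excess}
\sum_{B \in P} (|B| - 1) = c.
\end{equation}
Hence $P$ has at most $c$ big parts, and together they contain at most $2c$ items.

Apart from the standard estimate $\binom{c}{\lfloor c/2 \rfloor} = \Theta(2^c/\sqrt{c})$, the only result that we use is Hall's theorem~\cite{Hall}: a bipartite graph with two sides of equal size has a perfect matching if every set $S$ of vertices of the first side has at least $|S|$ neighbors.

\section{Proofs for the main theorem}

We begin with arbitrary valuations, continue with the upper bounds for monotone valuations, and end with the corresponding lower bounds.

\subsection{Arbitrary valuations}

The next two theorems give the third part of Theorem~\ref{thm:main}.

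\begin{theorem}
\label{thm:arbitraryNo}
If $2^{m-2} \ge n$, then some instance with $n$ agents, $m$ items and arbitrary valuations has no MMS allocation.
\end{theorem}

\begin{proof}
The items are two {\em anchors} $a_1, a_2$ and a set $Y$ of $m - 2$ further items. Choose distinct sets $X_1, \ldots, X_n \subseteq Y$. Agent $i$ has value $0$ for the bundles
$$\emptyset, \qquad \{a_1\} \cup X_i, \qquad \{a_2\} \cup (Y \setminus X_i),$$
and value $-1$ for all others. Her MMS is $0$, so only these three bundles are acceptable for her. In an MMS allocation, the anchors therefore go to two different agents $i$ and $j$, and all other agents receive nothing. Thus $X_i$ and $Y \setminus X_j$ partition $Y$, which contradicts $X_i \ne X_j$.
\end{proof}

\begin{theorem}
\label{thm:arbitraryYes}
If $n \ge 2^m$, then every instance with $n$ agents, $m$ items and arbitrary valuations has an MMS allocation.
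\end{theorem}

\begin{proof}
Fix an MMS partition for every agent. As $n > m$, each of them has an empty part, so the empty bundle is acceptable for everyone.

Let the agents arrive one by one. Each agent {\em claims} one non-empty part of her partition that nobody has claimed yet, if there is such a part. There are only $2^m - 1$ non-empty bundles, so some agent claims nothing. All non-empty parts of her partition have then been claimed, each by a different agent. Give these parts to the agents who claimed them, and give nothing to the others.
\end{proof}

\subsection{Negative examples for monotone valuations}
\label{sec:negative}

The construction of Theorem~\ref{thm:arbitraryNo} works for goods and for chores, once there are $n$ anchors and the sets $X_i$ have equal size.

\begin{theorem}
\label{thm:monotoneNo}
If $\binom{c}{\lfloor c/2 \rfloor} \ge n$, then both for goods and for chores, some instance with $n$ agents, $n + c$ items and monotone valuations has no MMS allocation.
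\end{theorem}

\begin{proof}
The items are anchors $a_1, \ldots, a_n$ and a set $Y$ of $c$ further items. Choose distinct sets $X_1, \ldots, X_n \subseteq Y$ of size $\lfloor c/2 \rfloor$, and let
$$P^i = \big(\{a_1\} \cup X_i,\ \{a_2\} \cup (Y \setminus X_i),\ \{a_3\}, \ldots, \{a_n\}\big).$$
For goods, let $v_i(B) = 1$ if $B$ contains a part of $P^i$, and $v_i(B) = 0$ otherwise. The MMS is then $1$. For chores, let $v_i(B) = 0$ if $B$ is contained in a part of $P^i$, and $v_i(B) = -1$ otherwise. The MMS is then $0$.

Suppose that $(A_1, \ldots, A_n)$ is an MMS allocation. Every bundle has at least one anchor (for goods) or at most one anchor (for chores), and so every bundle has exactly one. Let $a_1 \in A_i$ and $a_2 \in A_j$, where $i \ne j$. For goods, $X_i \subseteq A_i$ and $Y \setminus X_j \subseteq A_j$ are disjoint, so $X_i \subseteq X_j$. For chores, the other agents receive no item of $Y$, so $X_i$ and $Y \setminus X_j$ cover $Y$, and $X_j \subseteq X_i$. Neither inclusion is possible for distinct sets of equal size.
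\end{proof}

The smallest $c$ with $\binom{c}{\lfloor c/2 \rfloor} \ge n$ is $\log n + \frac{1}{2}\log\log n + O(1)$. This gives the upper bounds in the first two parts of Theorem~\ref{thm:main}.

\subsection{Existence of MMS allocations over goods}

The following lemma involves no valuations, and will serve for chores as well.

\begin{lemma}
\label{lem:exchange}
Let $|\items| = n + c$ with $c \ge 1$, and let $I$ be a set of at least $2c^3 2^c$ agents. For every $i \in I$, let $P^i$ be a partition of $\items$ into $n$ non-empty parts. Then there is a partition $Q$ of $\items$ into $n$ non-empty parts, and an {\em owner} $i(B) \in I$ for every part $B \in Q$, such that $B$ is a part of $P^{i(B)}$, and no two big parts have the same owner.
\end{lemma}

\begin{proof}
For every $i \in I$, write each part of $P^i$ on a {\em card} whose owner is $i$. We treat cards as sets of items, but equal sets with different owners are different cards. A {\em table} is an arrangement of all the cards in $|I|$ rows of $n$ cards, in which every row is a partition of $\items$. For example, the partitions $P^i$ are the rows of a table. A {\em clash} is a pair of big cards that lie in the same row and have the same owner.

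Fix a table with as few clashes as possible. A row with no clash can serve as $Q$. So suppose that every row has a clash, and in each row mark the two cards of one clash.

Say that a set $X \subseteq \items$ {\em splits} a row if $X$ is a union of cards of that row, exactly one of which is marked. Every row is split by exactly $2^{n-1}$ of the $2^{n+c}$ subsets of $\items$. By averaging, some set $X$ splits at least $|I|/2^{c+1} \ge c^3$ rows. If such a row has $k$ cards inside $X$, then these cards contribute $|X| - k$ to the sum in~(\ref{eq:excess}). The row has a big card inside $X$ and a big card outside $X$, so $1 \le |X| - k \le c - 1$. Thus $k$ takes fewer than $c$ values, and there is a family $F$ of more than $c^2$ rows that are split by $X$ and have the same $k$.

Take any row $R \in F$. Its big cards have at most $c$ owners, and these agents own at most $c^2$ big cards in the whole table. Hence some row $R' \in F$ contains none of these cards. That is, no agent owns both a big card in $R$ and a big card in $R'$. In particular, $R' \ne R$.

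Exchange the $k$ cards of $R$ that lie inside $X$ with the $k$ cards of $R'$ that lie inside $X$. Both collections partition $X$, so the result is again a table. The exchange creates no clash, by the choice of $R'$, and it separates the two marked cards of $R$. The number of clashes has decreased, which is a contradiction.
\end{proof}

The big parts of $Q$ can be given to their owners. It remains to hand out the singletons.

\begin{theorem}
\label{thm:goods}
If $c \ge 1$ and $n \ge 8c^3 2^c$, then every instance with $n$ agents and monotone valuations over $n + c$ goods has an MMS allocation.
\end{theorem}

\begin{proof}
For every agent $i$, fix a partition $P^i$ of $\items$ into $n$ non-empty acceptable parts. (If her MMS partition has an empty part, then all bundles are acceptable for her, and any partition into $n$ non-empty parts will do.)

Call an item $e$ {\em rare} if $\{e\}$ is a part of $P^i$ for fewer than $3c$ agents $i$. A rare item lies in a big part for more than $n - 3c \ge n/2$ agents, whereas each agent has at most $2c$ items in big parts. So there are at most $4c$ rare items, and at most $12c^2$ agents have a rare item as a singleton part. The set $I$ of all other agents satisfies $|I| \ge 8c^3 2^c - 12c^2 \ge 2c^3 2^c$. Apply Lemma~\ref{lem:exchange} to $I$, and give each big part of $Q$ to its owner. This serves at most $c$ agents.

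The agents of $\agents$ who remain are as many as the singletons of $Q$. Join a singleton $\{e\}$ of $Q$ to a remaining agent $i$ if $\{e\}$ is a part of $P^i$. By the choice of $I$, no singleton of $Q$ consists of a rare item, so each singleton has at least $3c - c = 2c$ neighbors. Also, each remaining agent is joined to all but at most $2c$ singletons. Hence a non-empty set of at most $2c$ singletons has at least $2c$ neighbors, and a larger set has all remaining agents as neighbors. By Hall's theorem there is a perfect matching, and it completes the MMS allocation.
\end{proof}

\subsection{Existence of MMS allocations for chores}

\begin{theorem}
\label{thm:chores}
If $c \ge 1$ and $n \ge 2c^3 2^c$, then every instance with $n$ agents and monotone valuations over $n + c$ chores has an MMS allocation.
\end{theorem}

\begin{proof}
Every subset of a part of the MMS partition of agent $i$ is acceptable for her. So all singletons are acceptable for her, and by subdividing the non-empty parts if needed, we get a partition $P^i$ into $n$ non-empty acceptable parts. Apply Lemma~\ref{lem:exchange} with $I = \agents$. Give each big part of $Q$ to its owner, and one singleton of $Q$ to each of the other agents.
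\end{proof}

We can now derive the lower bounds in the first two parts of Theorem~\ref{thm:main}, which completes its proof.

\begin{proof}
If $m \le n$, any allocation with at most one item per agent is an MMS allocation. For chores, this is because singletons and the empty bundle are acceptable. For goods, either the MMS partition of an agent has an empty part and she accepts every bundle, or $m = n$ and the singleton that she receives is one of her parts.

If $m = n + c$ with $1 \le c \le \log n - 3\log\log n - 3$, then $c^3 \le (\log n)^3$ and $8 \cdot 2^c \le n/(\log n)^3$. So $n \ge 8c^3 2^c$, and Theorems~\ref{thm:goods} and~\ref{thm:chores} apply. Therefore $\mu(n) \ge n + \lfloor \log n - 3\log\log n - 3 \rfloor$ for both classes.
\end{proof}

\section{Discussion}

The proof of Theorem~\ref{thm:goods} gives each agent $i$ exactly one of the parts of $P^i$, and it uses monotonicity only to choose these partitions. Its conclusion therefore holds for arbitrary valuations, provided that every agent has an MMS partition with no empty part.

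For monotone valuations, the remaining gap is in the coefficient of $\log\log n$, which lies between $-3$ and $\frac{1}{2}$. It corresponds to the ratio between the $O(c^3 2^c)$ agents that suffice in Lemma~\ref{lem:exchange} and the $\binom{c}{\lfloor c/2 \rfloor}$ agents of Theorem~\ref{thm:monotoneNo}.

Beyond its main theorem, \cite{Feige} shows that the negative example for goods can be made submodular, and that for additive goods $\mu(n) \ge n + (1.088 - o(1))\log n$. We do not reprove these two results. That paper also asks for the growth rate of a hypergraph parameter $\alpha(q)$. Our proof avoids this parameter, and does not answer that question.

\end{document}
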